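\documentclass{article}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\qed}{\rule{1mm}{3mm}}
\newenvironment{proof}{\vspace*{\parsep}\noindent {\bf proof:}}{\qed\\[1em]}
\newcommand{\FTA}{\mathrm{FTA}}
\newcommand{\Fact}{\mathrm{Fact}}
\newcommand{\Patch}{\mathrm{Patch}}
\newcommand{\C}{\mathbb{C}}

\begin{document}

\title{The Fundamental Theorem of Algebra as a Choice Principle}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The familiar constructive proofs of the Fundamental Theorem of Algebra close in on a root through an infinite sequence of approximations, and in doing so appeal to Countable Choice. Once Choice is withdrawn, it matters which complex numbers are meant. Over the Cauchy reals the theorem survives, as Ruitenburg showed \cite{Ru}. Over the Dedekind reals it does not: in the topological model over the plane, the generic complex number has no square root near the origin (see \cite{FH}). Richman \cite{Ri} showed that a polynomial still has a well-defined multiset of roots, in the sense that this multiset can be approximated arbitrarily well. The trouble is in picking anything out of it.

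For the Dedekind reals, then, the Fundamental Theorem is an additional axiom, and it looks like a choice axiom. Bridges, Richman, and Schuster \cite{BRS} derived it from a principle they called Weak Countable Choice. That is an upper bound, and it leaves open how much choice the theorem really contains.

There is also the question of whether the degree matters. Does being able to solve quadratics help with cubics? Do radicals help with anything, given that the formulas of Cardano and Ferrari involve case splits and divisions that are not available? For the axioms of choice for $n$-element sets, the corresponding question was answered by Mostowski \cite{Mo} and Gauntt \cite{Ga} in terms of finite groups. For rings of continuous functions, Countryman \cite{Cou} found a class of spaces over which square roots give all roots, and Kawamura and Miura \cite{KM} separated root extractions of coprime orders. We know of no earlier determination of either the exact strength of the Fundamental Theorem or the degrees which suffice for it.

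This paper determines both. Let $\FTA_n$ say that every monic complex polynomial of degree $n$ has a root, and $\Fact_m$ that every monic complex polynomial of degree $m$ is a product of monic linear factors. In the next section we show that $\Fact_m$ is equivalent to a choice principle about permutations of $m$ objects, called Patching, in which no polynomials appear. The two sections after that prove the following criterion, for any set $Z$ of positive integers.

\begin{quote}
IZF $+\ \{\FTA_n : n\in Z\}$ proves $\Fact_m$ if and only if every non-trivial subgroup of $S_m$ acts without a fixed point on some set whose size is in $Z$.
\end{quote}

In particular, the degrees in $Z$ yield all degrees exactly when every prime divides some member of $Z$. Square and cube roots suffice to factor all quartics, while all radicals together do not produce a root of every quintic. In the last section we observe that the Fundamental Theorem is strictly weaker than Weak Countable Choice. One refinement is not settled here: with $\FTA_m$ in place of $\Fact_m$ as the conclusion, we obtain a necessary condition and a sufficient one, but they are not the same.

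To fix the setting, IZF is intuitionistic set theory with Extensionality, Pairing, Union, Infinity, Power Set, Separation, Collection, and Set Induction. It has no form of Choice. Reals are two-sided located Dedekind cuts, complex numbers are pairs of reals, and a finite set is one in bijection with a natural number. Equations and weak inequalities between reals are stable under double negation, so in proving one we may assume finitely many instances of Excluded Middle. Sections 2 and 3 take place within IZF. The models are built in ZFC, and the unprovability results assume that ZF is consistent.

\section{The Fundamental Theorem is equivalent to Patching}

We will translate between roots of polynomials and partially defined elements of finite groups.

Call a proposition {\it open} if it is equivalent to $x>0$ for some real $x$, which can be taken to be non-negative. Open propositions are closed under finite conjunctions and disjunctions, via min and max. For a proposition $P$ and a set $F$, the notation $a:P\rightarrow F$ means that $a$ is a function from $\{0\mid P\}$ to $F$. Think of $a$ as an element of $F$ which is available just when $P$ holds; we write $a$ for its value as well.

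For a finite group $G$, the principle $\Patch(G)$ is this:
\begin{quote}
If $P$ and $Q$ are open and $g:P\wedge Q\rightarrow G$, then there are $h:P\rightarrow G$ and $k:Q\rightarrow G$ such that $k=gh$ whenever $P\wedge Q$.
\end{quote}
For the two-element group, it says that a sign which is defined when $x$ and $y$ are both positive is the product of a sign defined when $x$ is positive and a sign defined when $y$ is. Classically this is trivial. More generally, for a finite $G$-set $F$, $\Patch(G,F)$ asks for $a_1:P\rightarrow F$ and $a_2:Q\rightarrow F$ such that $a_2=g a_1$ whenever $P\wedge Q$. So $\Patch(G)$ is $\Patch(G,G)$.

Partial elements are turned into total numbers by the following standard device.

\begin{lemma}\label{zero}
Let $x\geq 0$ be real and $u:(x>0)\rightarrow\C$ be bounded. There is a unique complex number, written $xu$, which equals the product of $x$ and $u$ if $x>0$, and equals $0$ if $x=0$.
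\end{lemma}

\begin{proof}
Uniqueness holds by stability. For existence we may assume that $u$ is real, with $|u|\leq M$. Put a rational $q$ in the lower cut if $q<-Mx$, or if $x>0$ and $q<xu$. Define the upper cut symmetrically. Only locatedness needs comment. Given $q<r$, either $x>0$, in which case we use the locatedness of the product, or $2Mx<r-q$, in which case $q<-Mx$ or $Mx<r$.
\end{proof}

As a consequence, if $P$ is open, $a:P\rightarrow F$ with $F$ finite, and $E$ is a decidable subset of $F$, then ``$P$ and $a\in E$'' is open. Indeed, if $P$ is $x>0$ and $\chi$ is the characteristic function of $E$, it is equivalent to $x\chi(a)>0$.

The next lemma uses the correspondence between braids and polynomials over a circle, for which see \cite{Ha}.

\begin{lemma}\label{braid}
\begin{enumerate}
\item $\FTA_n$ implies $\Patch(G,F)$ for every $G$-set $F$ of size $n$.
\item $\Fact_m$ implies $\Patch(S_m)$.
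\item If every complex number has an $n$th root, then $\Patch(\mathbb{Z}/n)$ holds.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Fix complex numbers $c_a$ $(a\in F)$ which are pairwise apart. For each $\sigma\in G$ fix uniformly continuous paths $\gamma_{\sigma,a}:[0,1]\rightarrow\C$ $(a\in F)$, pairwise apart at every time, such that $\gamma_{\sigma,a}$ is constantly $c_a$ on $[0,1/3]$ and constantly $c_{\sigma a}$ on $[2/3,1]$. For instance, let the $c_a$ be $1,\dots,n$, write the permutation as a product of adjacent transpositions, and carry out each by a half turn.

Let $P$ be $x>0$ and $Q$ be $y>0$, where $x,y\geq0$, and let $g:P\wedge Q\rightarrow G$. Put $s=x+y$. Suppose for the moment that $s>0$, and put $\tau=y/s$. Then $P$ means $\tau<1$ and $Q$ means $\tau>0$. Define
$$p(t)=\left\{\begin{array}{ll}
\prod_a\,(t-sc_a) & \mbox{if } \tau<1/3 \mbox{ or } \tau>2/3,\\[2pt]
\prod_a\,(t-s\gamma_{g,a}(\tau)) & \mbox{if } 0<\tau<1.
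\end{array}\right.$$
At least one of the cases applies, $g$ is available in the second, and the two agree when both apply. For $d\geq1$ the coefficient of $t^{n-d}$ is $s^d$ times a bounded number. So Lemma \ref{zero} extends $p$ to a monic polynomial which exists whether or not $s>0$.

Let $w$ be a root of $p$. If $s>0$, the $n$ displayed roots are pairwise apart. Hence $w$ is apart from all but one of them, and so equals that one.

If $P$ holds, then $\tau<1/3$ or $0<\tau<1$. Let $a_1$ be the $a$ such that $w=sc_a$, respectively $w=s\gamma_{g,a}(\tau)$. If $Q$ holds, then $\tau>2/3$ or $0<\tau<1$. Let $a_2$ be the $a$ such that $w=sc_a$ in the former case, and let it be $ga$, where $w=s\gamma_{g,a}(\tau)$, in the latter. Both definitions are consistent on the overlap of their cases, by the choice of the paths. When $P\wedge Q$ holds we have $a_2=ga_1$.

2. Use the same polynomial, for $F=\{1,\dots,m\}$, and factor it as $\prod_\ell(t-w_\ell)$. If $s>0$, each $w_\ell$ is one of the displayed roots, and every displayed root occurs, since it is a zero of the product. Let $h(\ell)$ and $k(\ell)$ be the $a_1$ and $a_2$ obtained from $w_\ell$. Then $h$ and $k$ are permutations, defined when $P$ and $Q$ hold respectively, and $k=gh$.

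3. Let $c_a=\exp(2\pi\sqrt{-1}\,a/n)$. For $0\leq\sigma<n$, let $\gamma_{\sigma,a}$ turn $c_a$ about the origin through the angle $2\pi\sigma/n$, at constant speed, during $[1/3,2/3]$. Then $p$ has the form $t^n-f$, so the argument of part 1 applies.
\end{proof}

For the converse we need two facts, which are proved without Choice in \cite{Ri}. Call a polynomial {\it elementary} if it is a product of factors $t-r$ with each $r$ a Gaussian rational. First, the elementary polynomials of degree $m$ are dense among the monic polynomials of degree $m$. Second, for every $M$ and $\epsilon>0$ there is a $\delta>0$ with the following property. If two elementary polynomials of degree $m$ have coefficients bounded by $M$ and within $\delta$ of each other, then their roots can be paired off so that partners are within $\epsilon$.

\begin{theorem}\label{equiv}
For every $m$, $\Fact_m$ is equivalent to $\Patch(S_m)$. The Fundamental Theorem of Algebra is equivalent to the assertion of $\Patch(G)$ for all finite groups $G$.
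\end{theorem}

\begin{proof}
By Lemma \ref{braid}, all that remains for either statement is that $\Patch(S_m)$ implies $\Fact_m$. So let $p$ be monic of degree $m$. The idea is that the real parts of the roots exist as an ordered list, as do the imaginary parts. Whenever there are gaps in those lists, we can count the roots in the resulting rectangles. Patching lets us assign names to the roots coherently, without knowing which gaps there are.

The two lists: For an elementary polynomial, list the real parts of the roots in non-decreasing order. By the facts just quoted, each entry of this list is a function of the coefficients which is uniformly continuous on bounded sets, and which is defined on a dense set. It therefore extends to all monic polynomials. (The Dedekind reals contain a limit for every Cauchy filter, so no sequence of approximations has to be chosen.) This gives reals $\alpha_1\leq\dots\leq\alpha_m$ for $p$. The imaginary parts give $\beta_1\leq\dots\leq\beta_m$.

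Boxes: A {\it grid} is a pair $S=(I,J)$ of decidable subsets of $\{1,\dots,m-1\}$. Inclusions and unions of grids are taken coordinatewise. Let $P_S$ be the open proposition
$$\bigwedge_{i\in I}\alpha_i<\alpha_{i+1}\ \wedge\ \bigwedge_{j\in J}\beta_j<\beta_{j+1}.$$
Note that $P_{S\cup T}$ is equivalent to $P_S\wedge P_T$.

If $P_S$ holds, draw a rational vertical line through each gap named in $I$, and a rational horizontal line through each gap named in $J$. This cuts the plane into boxes, which we identify by their column and row numbers. The roots of all elementary polynomials close enough to $p$ stay some fixed distance from these lines. Since the roots of any two such polynomials can be closely paired off, all sufficiently close ones have the same number of roots in each box. Call this the {\it weight} of the box. It does not depend on where in the gaps the lines were drawn. The weights add up to $m$. If $S\subseteq S'$ and $P_{S'}$ holds, the weight of an $S$-box is the sum of the weights of the $S'$-boxes inside it.

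Labelings: Assuming $P_S$, an {\it $S$-labeling} is a function $\lambda$ from $\{1,\dots,m\}$ to the $S$-boxes which takes each box as often as its weight. The group $S_m$ acts transitively on the $S$-labelings, by $\sigma\lambda=\lambda\circ\sigma^{-1}$. Let $\lambda^0_S$ be the lexicographically first $S$-labeling. For $S\subseteq S'$, an $S'$-labeling $\lambda$ induces an $S$-labeling $\lambda|S$ by merging boxes, and this commutes with the action.

Let $\mathcal U$ be a decidable, upward closed set of grids. A {\it coherent family} on $\mathcal U$ provides, for each $S\in\mathcal U$, an $S$-labeling $\lambda_S$ defined when $P_S$ holds, such that
$$\lambda_{S'}|S=\lambda_S\quad\mbox{whenever $S\subseteq S'$ are in $\mathcal U$ and $P_{S'}$ holds.}$$
We claim that there is a coherent family on the set of all grids. There is one on the empty set. As there are only finitely many grids, it suffices to pass from $\mathcal U$ to $\mathcal U\cup\{S\}$, where $S$ is maximal among the grids not in $\mathcal U$.

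Let $Q$ be the open proposition $\bigvee_{T\in\mathcal U}P_T$. If $P_S\wedge Q$ holds, put
$$\lambda^*=\lambda_{S\cup T}|S,$$
where $T\in\mathcal U$ is any grid such that $P_T$ holds. This is independent of $T$, because the values for $T$ and for $T'$ both equal $\lambda_{S\cup T\cup T'}|S$. Let $g$ be the lexicographically first permutation such that $g\lambda^0_S=\lambda^*$. Then $g:P_S\wedge Q\rightarrow S_m$, so Patching gives $h:P_S\rightarrow S_m$ and $k:Q\rightarrow S_m$ with $k=gh$ whenever both are defined.

Now replace each $\lambda_T$ $(T\in\mathcal U)$ by $k^{-1}\lambda_T$. This makes sense because $P_T$ implies $Q$, and it preserves coherence on $\mathcal U$. Then put $\lambda_S=h^{-1}\lambda_S^0$. No member of $\mathcal U$ is included in $S$. If $S'\in\mathcal U$ includes $S$ and $P_{S'}$ holds, then $P_S\wedge Q$ holds, and
$$(k^{-1}\lambda_{S'})|S=k^{-1}\lambda^*=k^{-1}g\lambda^0_S=h^{-1}\lambda_S^0=\lambda_S.$$
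So the new family is coherent, which proves the claim.

The roots: Fix a coherent family on all grids. For $1\leq\ell\leq m$ and $i<m$, define $\chi_{i,\ell}:(\alpha_i<\alpha_{i+1})\rightarrow\{0,1\}$ to be 1 just when $\lambda_{(\{i\},\emptyset)}$ sends $\ell$ to the right of the vertical line. By Lemma \ref{zero} there is a real number
$$\xi_\ell=\alpha_1+\sum_{i<m}(\alpha_{i+1}-\alpha_i)\chi_{i,\ell}.$$
Define $\eta_\ell$ in the same way from the $\beta_j$ and the grids $(\emptyset,\{j\})$. Let $r_\ell=\xi_\ell+\sqrt{-1}\,\eta_\ell$.

It remains to see that $p=\prod_\ell(t-r_\ell)$. This is a finite set of equations, so we may assume that each of the $2m-2$ gaps is either positive or zero. Let $S$ be the grid of the positive ones. The $\alpha_i$ belonging to a column $u$ of $S$ now have a common value $x_u$, and the $\beta_j$ belonging to a row $v$ have a common value $y_v$. As an elementary polynomial approaches $p$, its roots in the box $(u,v)$ approach $z_{u,v}=x_u+\sqrt{-1}\,y_v$. Hence $p$ is the product of the factors $t-z_{u,v}$, each taken as often as the weight of $(u,v)$. On the other hand, if $\lambda_S(\ell)=(u,v)$, then by coherence the sum defining $\xi_\ell$ picks up exactly the positive gaps to the left of column $u$. So $\xi_\ell=x_u$, and likewise $\eta_\ell=y_v$. Since $\lambda_S$ takes each box as often as its weight, the two products are equal.
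\end{proof}

\section{Prime degrees imply all degrees}

We will prove the positive half of the criterion. Now that the problem is about groups, it can be handled by an induction on subgroups, of the kind Mostowski \cite{Mo} used for finite choice. A fixed point of an action always means a point fixed by the whole group.

\begin{lemma}\label{reduce}
Let $F$ be a finite $G$-set without a fixed point. If $\Patch(G,F)$ holds, and $\Patch(H)$ holds for every proper subgroup $H$ of $G$, then $\Patch(G)$ holds.
\end{lemma}

\begin{proof}
Given $P$, $Q$, and $g$, take $a_1$ and $a_2$ from $\Patch(G,F)$. In each orbit $O$ of $F$ fix a point $b_O$. Its stabilizer $H_O$ is a proper subgroup. Let $P_O$ be ``$P$ and $a_1\in O$'', and $Q_O$ be ``$Q$ and $a_2\in O$''. These are open, by the remark after Lemma \ref{zero}. When $P$ holds, exactly one $P_O$ does, and similarly for $Q$. When $P$ and $Q$ both hold, the orbit is the same, since $a_2=ga_1$.

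Fix an enumeration of $G$. When $P_O$ holds, let $h'$ be the first element of $G$ with $h'b_O=a_1$. When $Q_O$ holds, let $k'$ be the first with $k'b_O=a_2$. When both hold, $(k')^{-1}gh'$ lies in $H_O$. So $\Patch(H_O)$ gives $h_O:P_O\rightarrow H_O$ and $k_O:Q_O\rightarrow H_O$ such that $k_O=(k')^{-1}gh'h_O$ whenever $P_O\wedge Q_O$. Do this for each of the finitely many orbits. Let $h=h'h_O$ when $P_O$ holds, and $k=k'k_O$ when $Q_O$ holds. Then $k=gh$ whenever $P\wedge Q$.
\end{proof}

\begin{theorem}\label{positive}
Suppose that for each non-trivial subgroup $G$ of $S_m$ there is an $n$ such that $\FTA_n$ holds and $G$ acts without a fixed point on a set of size $n$. Then $\Fact_m$ holds.
\end{theorem}

\begin{proof}
We get $\Patch(G)$ for every subgroup $G$ of $S_m$ by induction on the order of $G$. The trivial group is clear, and the inductive step is Lemma \ref{braid}(1) followed by Lemma \ref{reduce}. Now apply Theorem \ref{equiv}.
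\end{proof}

\begin{corollary}\label{primes}
If $\FTA_q$ holds for every prime $q$, then the Fundamental Theorem of Algebra holds.
\end{corollary}

\begin{proof}
It is enough that every non-trivial finite group $G$ act without a fixed point on some set of prime size. If the order of $G$ is a power of a prime $q$, use the cosets of a subgroup of index $q$. Otherwise the Sylow subgroups of $G$ are proper, and their indices have greatest common divisor 1. Every sufficiently large integer, and so some prime, is then a sum of such indices, repetitions allowed. Use the corresponding disjoint union of coset spaces.
\end{proof}

\begin{corollary}\label{quartic}
If every complex number has a square root and a cube root, then $\Fact_4$ holds.
\end{corollary}

\begin{proof}
A non-trivial subgroup $G$ of $S_4$ is solvable, and so has a normal subgroup $N$ of index $q$, where $q$ is 2 or 3. By Lemma \ref{braid}(3) we have $\Patch(\mathbb{Z}/q)$. Applied to the image of $g$ in $G/N$, this gives $\Patch(G,G/N)$. Proceed by induction as in Theorem \ref{positive}.
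\end{proof}

\section{No other degrees imply factorization}

We will provide, for each group that violates the criterion, a topological model of IZF which witnesses the violation.

Recall that the open sets of a space $X$ are the truth values of a Heyting-valued model of IZF \cite{Gr}. In that model, the complex numbers over an open set $O$ are the continuous functions from $O$ to $\C$, with the pointwise operations. An equation holds over $O$ iff it holds at every point of $O$. An existential statement holds over $O$ iff every point of $O$ has a neighborhood over which there is a witness (see \cite{FH}). A sentence {\it holds in the model} if its truth value is $X$.

Fix a non-trivial subgroup $G$ of $S_m$. Call $n$ {\it harmless} if every action of $G$ on a set of size $n$ has a fixed point. A {\it $G$-continuum} is a non-empty compact connected Hausdorff space on which $G$ acts by homeomorphisms. Call a monic polynomial over such a space {\it admissible} if its coefficients are continuous $G$-invariant complex functions and either
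\begin{itemize}
\item its degree is harmless, or
\item it has the form $t^n-f$ and $G$ is perfect (that is, has no non-trivial abelian quotient).
\end{itemize}

The plan is to adjoin roots of admissible polynomials until all of them have one. Adjoining roots transfinitely is due to Cole \cite{Col}, and it has been used to control which roots exist in \cite{BDKK} and \cite{KM}. The function algebras we obtain for particular groups belong to that line of work. What has to be preserved here is connectedness.

\begin{lemma}\label{step}
Let $p$ be an admissible polynomial over a $G$-continuum $T$. There is a $G$-continuum, with a continuous equivariant map onto $T$, over which $p$ has a continuous $G$-invariant root.
\end{lemma}

\begin{proof}
Let $n$ be the degree of $p$, and let
$$T'=\{(b,w)\in T\times\C \mid p_b(w)=0\}.$$
This space is compact, and $G$ acts on it through the first coordinate. The second coordinate is an invariant root of $p$.

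For a clopen $E\subseteq T'$ and $b\in T$, count with multiplicity the roots $w$ of $p_b$ such that $(b,w)\in E$. By the continuity of roots, this count is locally constant in $b$. As $T$ is connected, it is a constant $d(E)$. The function $d$ is additive and $G$-invariant, it is positive on non-empty sets, and $d(T')=n$. So $T'$ contains at most $n$ disjoint non-empty clopen sets. It follows that $T'$ has finitely many components, each of which is clopen and projects onto $T$. All we need is a component which is $G$-invariant.

Suppose $n$ is harmless. The pairs $(E,j)$, where $E$ is a component and $1\leq j\leq d(E)$, form a $G$-set of size $n$. A fixed point gives an invariant component.

Suppose instead that $p=t^n-f$ and $G$ is perfect. The group $\mu$ of $n$th roots of unity acts on $T'$ through the second coordinate, and this action commutes with that of $G$. Since $\mu$ is transitive on each fiber over $T$, and every component meets every fiber, $\mu$ is transitive on the components. A transitive abelian permutation group is its own centralizer. So $G$ permutes the components through an abelian group, and hence fixes them all.
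\end{proof}

\begin{lemma}\label{tower}
There is a $G$-continuum $T$, with continuous functions $r_1,\dots,r_m:T\rightarrow\C$, such that:
\begin{enumerate}
\item the values of the $r_j$ at any point are distinct;
\item $r_{\sigma(j)}(\sigma b)=r_j(b)$ for all $\sigma\in G$, $b\in T$, and $j$;
\item every admissible polynomial over $T$ has a continuous $G$-invariant root.
\end{enumerate}
\end{lemma}

\begin{proof}
The space of $m$-tuples of distinct complex numbers is path connected, and $G$ acts on it by permuting coordinates. Take a point in it, join that point by paths to each of its $G$-translates, and let $T_0$ be the union of all the translates of these paths. This is a $G$-continuum whose coordinate functions satisfy 1 and 2. So will their pull-backs along any continuous equivariant map.

Define an inverse system of $G$-continua $T_\nu$ $(\nu\leq\omega_1)$, with equivariant surjections as bonding maps. At limits take the inverse limit, which is again a $G$-continuum and maps onto every earlier stage. To pass from $T_\nu$ to $T_{\nu+1}$, well-order the admissible polynomials over $T_\nu$. Apply Lemma \ref{step} to their pull-backs one after another, again taking inverse limits at limits. Let $T=T_{\omega_1}$.

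The continuous functions on $T$ that factor through some $T_\nu$ with $\nu<\omega_1$ form a self-adjoint algebra, which contains the constants and separates points. This algebra is uniformly closed, because countably many such functions all factor through one stage. By the Stone--Weierstrass Theorem it contains every continuous function. If such a function is invariant on $T$, then it is invariant on $T_\nu$, since $T$ maps onto $T_\nu$. So an admissible polynomial over $T$ comes from one over some $T_\nu$, and it acquired a root at stage $\nu+1$.
\end{proof}

Let $B=T/G$. This is a compact connected Hausdorff space, and the continuous functions on $B$ are the invariant continuous functions on $T$. The space $B$ is not yet the model we want, because a polynomial with distinct roots always factors locally. We need the obstruction to show up in every neighborhood of a single point.

So let $W$ be a non-principal ultrafilter on $\omega$, and let
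$$X=(\omega\times B)\cup\{\infty\}.$$
The subset $\omega\times B$ is open, and has the product topology. The basic neighborhoods of $\infty$ are the sets $(A\times B)\cup\{\infty\}$ with $A\in W$.

\begin{theorem}\label{model}
In the model over $X$, $\FTA_n$ holds for every harmless $n$. If $G$ is perfect, then also every complex number has an $n$th root for every $n$. However, $\Fact_m$ does not hold. If $G$ fixes none of $1,\dots,m$, then $\FTA_m$ does not hold.
\end{theorem}

\begin{proof}
Roots away from $\infty$: Let $p$ be a monic polynomial, with continuous coefficients on an open set $O$, which has one of the two admissible forms. A point $(k,b)$ of $O$ has a closed neighborhood contained in $O\cap(\{k\}\times B)$. By Tietze's Theorem, the restriction of $p$ to this neighborhood extends to a polynomial of the same form over $B$. That has a continuous root by Lemma \ref{tower}.

Roots at $\infty$: Suppose $O$ contains $(A\times B)\cup\{\infty\}$, where $A\in W$. For each $k\in A$, choose a continuous root $w_k$ of $p$ over $\{k\}\times B$. Let $\rho_1,\dots,\rho_e$ be the distinct roots of $p$ at $\infty$. Take $\epsilon_0>0$ so small that the discs of radius $\epsilon_0$ around them are disjoint.

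For $0<\epsilon\leq\epsilon_0$, let $A_\epsilon$ consist of those $k\in A$ such that every root of $p$, at every point of $\{k\}\times B$, is at distance less than $\epsilon$ from some $\rho_j$. Since the coefficients are continuous at $\infty$, $A_\epsilon\in W$. For $k\in A_{\epsilon_0}$ the range of $w_k$ is connected, and so lies in a single one of the discs. As $W$ is an ultrafilter, it is the same disc, say the one around $\rho$, for all $k$ in some $A'\in W$. For $k\in A'\cap A_\epsilon$, then, $w_k$ is everywhere within $\epsilon$ of $\rho$. So the $w_k$, together with the value $\rho$ at $\infty$, form a continuous root of $p$ on a neighborhood of $\infty$.

The failure: Let $p$ be $\prod_j(t-2^{-k}r_j)$ over $\{k\}\times B$, and $t^m$ at $\infty$. By Lemma \ref{tower}(2) the coefficients of this product are invariant, so they really are functions on $B$. They are continuous at $\infty$, because the $r_j$ are bounded and $W$ is non-principal.

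Every neighborhood of $\infty$ contains some $\{k\}\times B$. A continuous root $w$ of $p$ there gives a continuous invariant root $2^kw$ of $\prod_j(t-r_j)$ on $T$. The sets on which $2^kw=r_j$ are closed and disjoint, and they cover $T$. Since $T$ is connected, $2^kw=r_j$ for a single $j$. For any $\sigma\in G$ and $b\in T$, invariance then gives
$$r_j(\sigma b)=r_j(b)=r_{\sigma(j)}(\sigma b),$$
whence $\sigma(j)=j$. So if $G$ fixes no $j$, then $p$ has no root on any neighborhood of $\infty$. In a factorization of $p$ every $j$ would have to occur, which would make $G$ trivial.
\end{proof}

\begin{theorem}\label{criterion}
Let $Z$ be a set of positive integers. Then IZF $+\ \{\FTA_n:n\in Z\}$ proves $\Fact_m$ iff every non-trivial subgroup of $S_m$ acts without a fixed point on some set whose size is in $Z$.
\end{theorem}

\begin{proof}
If the condition holds, use Theorem \ref{positive}. If it fails for $G$, then every member of $Z$ is harmless for $G$, and Theorem \ref{model} applies.
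\end{proof}

\begin{corollary}
Over IZF:
\begin{enumerate}
\item The axioms $\FTA_n$ $(n\in Z)$ prove every $\FTA_m$ iff every prime divides some member of $Z$. In particular, no finite set of degrees suffices.
\item The existence of $n$th roots for all $n$, even together with $\Fact_4$, does not imply $\FTA_5$.
\item For $m\geq2$, $\FTA_m$ follows from $\FTA_1,\dots,\FTA_{m-1}$ iff $m=4$.
\end{enumerate}
\end{corollary}

\begin{proof}
1. If $d$ divides $n$, then $\FTA_n$ implies $\FTA_d$, as is seen by raising a polynomial to the power $n/d$. So the condition is sufficient, by the proof of Corollary \ref{primes}, which uses only finitely many primes for each $m$. If a prime $q$ divides no member of $Z$, let $G$ be generated by a $q$-cycle in $S_q$. Every member of $Z$ is harmless, and $\FTA_q$ does not hold in the resulting model.

2. Take $G=A_5$, which is perfect and fixes none of $1,\dots,5$, and use Corollary \ref{quartic}.

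3. The case $m=4$ is Corollary \ref{quartic}, and the cases $m=2,3$ were covered in part 1. For $m\geq5$, the simple group $A_m$ has more than $(m-1)!$ elements, so it acts trivially on any set of size less than $m$.
\end{proof}

The criterion can have unexpected consequences. The degrees 2, 3, and 5 do not suffice for sextics, as $A_6$ shows. But 2, 3, 5, and 31 do. A non-trivial subgroup of $S_6$ either has a quotient of order 2, 3, or 5, or is isomorphic to $A_5$ or $A_6$. The group $A_5$ acts without a fixed point on 5 points, and $A_6$ on $6+10+15$ points.

\section{Weak Countable Choice}

With Theorem \ref{equiv} in hand, it is easy to compare the Fundamental Theorem with the principle from which it was derived in \cite{BRS}. Weak Countable Choice says that a sequence of inhabited sets $A_n$ has a choice function, provided that for any $n\neq n'$ one of $A_n$ and $A_{n'}$ is a singleton. The converse of that derivation fails in the topological model over the real line. There $x>0$ has as its truth value the set on which $x$ is positive, and the elements of a finite set over an open set are the locally constant functions.

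To check $\Patch(G)$, let $U$ and $V$ be open sets of reals, and $g:U\cap V\rightarrow G$ be locally constant. Form the bipartite graph whose vertices are the components of $U$ and the components of $V$, with an edge wherever one of each kind meet. The intersection is then an interval, so $g$ has a single value on each edge. This graph has no cycles. For in a cycle, consider an interval with least right endpoint. Its two neighbors would both contain the points just to the left of that endpoint, although they are different components of the same set. So choose a value in $G$ at one vertex of each tree, and propagate it along the edges by the rule $k=gh$. Hence the Fundamental Theorem holds in this model. (For continuous functions on an interval, this conclusion goes back to Deckard and Pearcy \cite{DP}.)

Now let $x$ be the generic real, let $[c_n,d_n]$ be disjoint non-degenerate rational intervals converging to 0, and let
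$$A_n=\{0\mid x<d_n\}\cup\{1\mid x>c_n\}.$$
Each $A_n$ is inhabited, and is a singleton over the complement of $[c_n,d_n]$. Any two of these complements cover the line, so the hypothesis of Weak Countable Choice holds. Over an open interval around 0, each term of a choice sequence would be locally constant, and so constant. But for large $n$ that interval has points to the left of $c_n$, where $A_n=\{0\}$, and points to the right of $d_n$, where $A_n=\{1\}$. So the Fundamental Theorem of Algebra does not imply Weak Countable Choice.

\end{document}
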